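\documentclass[letterpaper,leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[height=9.3in,width=6.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\I}{{\rm i}}
\newcommand{\e}{\epsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gE}{\gamma_{\rm E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
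\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title[Berry-Esseen and Edgeworth theorems for the log-Gamma polymer]{A Berry-Esseen theorem and an Edgeworth expansion for the log-Gamma polymer free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the total variation distance between the normalized free energy of the log-Gamma polymer and the GUE Tracy-Widom distribution by an absolute constant times an explicit ratio of Lyapunov type. The bound holds for every rectangle and every choice of row and column parameters. For i.i.d.\ weights of fixed shape in an $n\times N$ rectangle it is $O(\min\{n,N\}^{-2/3})$, and on the diagonal no other normalization gives a better rate. We also expand the density of the free energy to all orders, and show that each term is a combination of derivatives of the Tracy-Widom distribution with polynomial coefficients. The proofs rest on a uniformly controlled analytic continuation of the Laplace transform of the partition function, which allows us to invert it exactly.
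\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns Sepp\"al\"ainen's log-Gamma polymer \cite{Sep}, with the row and column parameters of \cite{COSZ}.

\begin{defn}
For $\theta>0$, let $\Gamma^{-1}(\theta)$ be the law on $(0,\infty)$ with density $x^{-\theta-1}e^{-1/x}/\Gamma(\theta)$. Take reals $\alpha_1,\dots,\alpha_n$ and $\beta_1,\dots,\beta_N$ with all $\alpha_i+\beta_j>0$, and independent weights $d_{i,j}\sim\Gamma^{-1}(\alpha_i+\beta_j)$. The {\it partition function} is
\[
Z=Z(n,N)=\sum_{\pi:(1,1)\to(n,N)}\ \prod_{(i,j)\in\pi}d_{i,j},
\]
the sum being over up/right lattice paths. The model is {\it homogeneous with parameter $\gamma$} if $\alpha_i+\beta_j=\gamma$ for all $i,j$.
\end{defn}

Let $F$ be the GUE Tracy-Widom distribution function \cite{TW}, and let $\chi$ have this distribution. Borodin, Corwin and Remenik \cite{BCR} proved that in the homogeneous model with small $\gamma$ the free energy $\log Z(n,n)$, centered and scaled, converges weakly to $\chi$. Krishnan and Quastel \cite{KQ} extended this to all $\gamma>0$, and to $\gamma\to\infty$ with $\gamma=o(\sqrt n)$, still for $n=N$. Barraquand, Corwin and Dimitrov \cite{BCD} treated every fixed $\gamma$ with $N/n$ bounded away from $0$ and $\infty$, as well as perturbations of finitely many rows and columns. Rectangles with $N=n^a$, $0<a<3/14$, are covered by \cite{ABC}. For fixed $\gamma$ the convergence has since been lifted to the Airy line ensemble \cite{AH} and to the directed landscape \cite{Zhang}.

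All of these are theorems about weak convergence, each in its own regime. We prove one inequality which holds for all values of the parameters, is in total variation, and has the optimal rate. Write $\Psi=\Gamma'/\Gamma$, let $\zeta(k,x)=\sum_{l\geq0}(x+l)^{-k}$ and $\zeta(k)=\zeta(k,1)$, and let $\gE$ be Euler's constant.

\begin{defn}\label{def:const}
The model is unchanged by the shift $(\alpha_i,\beta_j)\mapsto(\alpha_i-t,\beta_j+t)$. Since $\Psi'$ decreases from $\infty$ to $0$ on $(0,\infty)$, there is exactly one shift after which
\begin{equation}\label{eq:balance}
\alpha_i>0,\qquad\beta_j>0,\qquad \sum_{i}\Psi'(\alpha_i)=\sum_{j}\Psi'(\beta_j).
\end{equation}
We always assume \eqref{eq:balance}. Set
\begin{gather*}
\mu=-\sum_i\Psi(\alpha_i)-\sum_j\Psi(\beta_j),\qquad
\sigma^3=\sum_i\zeta(3,\alpha_i)+\sum_j\zeta(3,\beta_j),\\
\kappa_k=\sigma^{-k}\Big(\sum_i\zeta(k,\alpha_i)-(-1)^k\sum_j\zeta(k,\beta_j)\Big),\qquad k\geq2,
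\end{gather*}
and, with $m=\min\{1,\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_N\}$,
\[
X=\frac{\log Z-\mu+\gE}{\sigma},\qquad \rho=\kappa_5+\frac1{\sigma^{2}},\qquad \e=\frac1{\sigma m}.
\]
\end{defn}

We will see in Lemma \ref{lem:const} that $\min\{\e^2,\e^5\}\leq\rho\leq2\e^2$.

\begin{thm}\label{thm:BE}
There is an absolute constant $C$ such that for all $n,N\geq1$ and all choices of the parameters $\alpha_i,\beta_j$,
\[
d_{\rm TV}(X,\chi):=\sup_{U\subset\R\ {\rm Borel}}\big|\PP(X\in U)-\PP(\chi\in U)\big|\leq C\rho .
\]
\end{thm}

Thus the free energy has Tracy-Widom fluctuations along any sequence of models with $\sigma m\to\infty$. For example, if $n=N$ and $\alpha_i=\beta_i=\sqrt i$, then $\sigma^3\sim\log n$ and the fluctuations are Tracy-Widom on the scale $(\log n)^{1/3}$.

Theorem \ref{thm:BE} comes from the first case of a complete expansion.

\begin{defn}
Give the variables $s$, $\sigma^{-1}$ and $\kappa_k$ ($k\geq4$) the weights $0$, $1$ and $k-3$. A {\it correction of weight $j$} is a finite linear combination, with absolute constants as coefficients, of products of a monomial of weight $j$ in these variables and a derivative $F^{(r)}(s)$ with $r\geq1$.
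\end{defn}

\begin{thm}\label{thm:edge}
Let $F_0=F$. There are corrections $F_j$ of weight $j$, for $j\geq1$, with the following property. For each $q\geq1$ there are $C_q,\e_q>0$, depending only on $q$, such that whenever $\e\leq\e_q$ the variable $X$ has a continuous density $f$ and
\begin{equation}\label{eq:edge}
\int_\R e^{|s|}\Big|f(s)-\sum_{j=0}^qF_j'(s)\Big|\,ds\ +\sup_{s\geq-\sqrt{\log(1/\e)}}\Big|f(s)-\sum_{j=0}^qF_j'(s)\Big|\ \leq\ C_q\,\rho\,\e^{q-1}.
\end{equation}
The first corrections are $F_1=0$, $F_2=As^2F'+BF''$ and $F_3=\frac{\zeta(3)}{3\sigma^3}F'''$, where
\[
A=\frac{\kappa_4^2}4-\frac{\kappa_5}5,\qquad B=\frac{\kappa_4^2}8-\frac{\kappa_5}5+\frac{\pi^2}{12\sigma^2}.
\]
\end{thm}

Both theorems are proved in Section \ref{sec:asym}, apart from the identification of the $F_j$, which is algebraic and is done in Section \ref{sec:alg}. The only exact formula we import is the following one.

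\begin{defn}
For $\delta>0$ let $\cV_\delta=\{-\delta-|y|+\I y:y\in\R\}$ and $\cW_\delta=\{\delta+|y|+\I y:y\in\R\}$. All contours are oriented upwards. Fix $0<d<\min\{1/4,\delta/2\}$. For $v\in\cV_\delta$, let $\cW_\delta(v)$ be the contour obtained from $\cW_\delta$ by replacing the part where $|\im(w-v)|\leq d$ with the polygonal path through $v+2d-\I d$ and $v+2d+\I d$.
\end{defn}

\begin{prop}[{\cite[Theorem 2.12]{BCD}}]\label{prop:BCD}
Let $n\geq N\geq9$, $u>0$ and $0<\delta<\min_{i,j}\{\alpha_i,\beta_j\}$, and put $G(w)=u^w\prod_i\Gamma(\alpha_i-w)/\prod_j\Gamma(\beta_j+w)$. Then
\[
\EE\big[e^{-uZ}\big]=1+\sum_{l\geq1}\frac1{l!}\int_{\cV_\delta^l}\det\big[\widetilde K(v_i,v_j)\big]_{i,j=1}^l\prod_{i=1}^l\frac{dv_i}{2\pi\I},
\]
where
\[
\widetilde K(v,v')=\frac1{2\pi\I}\int_{\cW_\delta(v)}\frac{\pi}{\sin(\pi(v-w))}\,\frac{G(w)}{G(v)}\,\frac{dw}{w-v'} .
\]
\end{prop}

This is a version with unbounded contours, derived from \cite{BCFV}, of the Fredholm determinant of \cite{BCR}. Two obstacles separate it from our theorems.

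The first is uniformity. The detour in $\cW_\delta(v)$ produces residues at the poles of the sine, and these are hard to estimate for general parameters. We move them to positions where $w$ is the mirror image of $v$ in the imaginary axis. There each factor in the Weierstrass product of the Gamma function can be bounded on its own, so no structure of the parameters is needed.

The second is that $\EE[e^{-uZ}]$, as a function of $-\log u$, is the distribution function of $\log Z$ plus an independent Gumbel variable. This smoothing is invisible in a weak limit, but it hides the law of $X$ on scales below $\sigma^{-1}$. We remove it by continuing the determinant to $\re u<0$, bounding its growth there, and inverting the Laplace transform along a Hankel contour.

\begin{rem}
Other limits are known to appear when $\e$ stays of order one. These include the Baik-Ben Arous-P\'ech\'e laws when finitely many parameters are of order $\sigma^{-1}$ \cite{BCD}, and the KPZ equation in intermediate disorder, when $\sigma$ is of order one (see \cite{AKQ,ACQ} and the discussion in \cite{KQ}). We do not prove a general converse to Theorem \ref{thm:BE}. Nor do we claim that $\rho$ is the true order for all parameters, since $A=B=0$ when $\kappa_4^2=\frac45\kappa_5$ and $\kappa_5\sigma^2=\frac56\pi^2$.
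\end{rem}

In the setting of \cite{BCR,KQ,BCD} our theorems read as follows.

\begin{cor}\label{cor:hom}
Consider the homogeneous model with parameter $\gamma$.

\noindent(1) There is an absolute constant $C$ such that for all $n\geq N\geq1$ and $\gamma>0$,
\[
d_{\rm TV}(X,\chi)\leq C\Big(\frac1N+\frac{\gamma^2N}{n^2}\Big)^{2/3}.
\]

\noindent(2) Fix $\gamma$ and let $n=N\to\infty$, so that $\mu=-2n\Psi(\gamma/2)$ and $\sigma^3=-n\Psi''(\gamma/2)$. Put $\eta=\zeta(5,\gamma/2)/\zeta(3,\gamma/2)$. Then
\begin{align*}
\EE\log Z&=\mu+\sigma\,\EE\chi-\gE+\frac{\eta}{5\sigma}\EE\chi^2+O(n^{-1}),\\
\var\log Z&=\sigma^2\var\chi+\frac{\pi^2}6+\frac{2\eta}5\big(\cov(\chi,\chi^2)-1\big)+O(n^{-2/3}).
\end{align*}

\noindent(3) In the setting of (2), the rate $n^{-2/3}$ cannot be improved by any centering and scaling:
\[
\liminf_{n\to\infty}\ n^{2/3}\inf_{x\in\R,\,y>0}\ \sup_{s\in\R}\big|\PP(\log Z\leq x+ys)-F(s)\big|>0 .
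\]
\end{cor}

\begin{proof}
(1) Here $\alpha_i=\alpha$ and $\beta_j=\beta$ with $n\Psi'(\alpha)=N\Psi'(\beta)$, so $\beta\leq\alpha<\gamma$. If $\beta\leq1$, then $\e^{-3}=\sigma^3\beta^3\geq N$. If $\beta>1$, then $2N/\beta\geq N\Psi'(\beta)=n\Psi'(\alpha)\geq n/\gamma$, and so $\e^{-3}=\sigma^3\geq N/(2\beta^2)\geq n^2/(8\gamma^2N)$. Now use Theorem \ref{thm:BE} and $\rho\leq2\e^2$.

(2) We have $\kappa_4=0$ and $\kappa_5=\eta\sigma^{-2}$. Theorem \ref{thm:edge} with $q=3$ and integration by parts give $\EE X=\EE\chi-A\,\EE\chi^2+O(\sigma^{-4})$ and $\EE X^2=\EE\chi^2-2A\,\EE\chi^3+2B+O(\sigma^{-4})$. Both formulas follow.

(3) By Theorem \ref{thm:edge}, $\PP(X\leq s)=F(s)+\sigma^{-2}Q(s)+O(\sigma^{-3})$, where $Q=-\frac\eta5s^2F'+(\frac{\pi^2}{12}-\frac\eta5)F''$. If the claim fails, then along a subsequence $\PP(X\leq s)=F(s+x_n+y_ns)+o(\sigma^{-2})$ uniformly in $s$. By convergence of types $x_n,y_n\to0$, so for each $s$
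\[
(x_n+y_ns)F'(s)=\sigma^{-2}Q(s)+o(\sigma^{-2}+|x_n|+|y_n|).
\]
Using two values of $s$ we see that $\sigma^2x_n$ and $\sigma^2y_n$ converge, and hence $Q=(x+ys)F'$ for some $x,y$. If $\frac{\pi^2}{12}=\frac\eta5$ this is impossible, because $\eta>0$. Otherwise it makes $F'$ the exponential of a polynomial of degree exactly three, which is not integrable.
\end{proof}

We end the introduction with the sources of some of the ideas. A shift of order one in the mean was observed for the KPZ equation by Sasamoto and Spohn \cite{SS}. Ferrari and Frings \cite{FF} found, for the polynuclear growth model and for exclusion processes, that subtracting such a shift leaves an error of order $t^{-2/3}$. At zero temperature the homogeneous model corresponds to the Laguerre unitary ensemble, for which the rate $n^{-2/3}$ is due to El Karoui \cite{EK}. For the Gaussian and Laguerre ensembles, Bornemann \cite{Bor}, building on \cite{ST}, showed by explicit computation up to a fixed order that the corrections are combinations of derivatives of $F$. Expansions of all orders for unitary ensembles are given in \cite{LMZ}. Formally setting $\sigma^{-1}=0$ and $\kappa_4^2=\kappa_5=N^{-2/3}$ in $F_2$ recovers the first GUE correction in \cite[Theorem 2.1]{Bor}.

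As for the method, the use of descent contours of slope $\pm1$ comes from \cite{BCD}. A different determinant on the real line for this polymer appears in \cite{IMS}. Our inversion formula has the same shape as the formula of \cite{ACQ} for the KPZ equation. The identities of Section \ref{sec:alg} are Virasoro constraints, in the spirit of \cite{ASvM}.

\section{Uniform asymptotic analysis: Proof of Theorems \ref{thm:BE} and \ref{thm:edge}}\label{sec:asym}

We begin with some standard facts. For trace class operators $K,K'$,
\begin{align}
|\det(I-K)-\det(I-K')|&\leq\|K-K'\|_1\,e^{1+\|K\|_1+\|K'\|_1},\label{eq:lip}\\
|\det(I-K-K')|&\leq(1+\|K\|_1+\|K'\|_1)^J\,e^{\|K'\|_1}\quad\text{if ${\rm rank}\,K\leq J$}.\label{eq:rank}
\end{align}
The first is \cite[Theorem 3.4]{Simon}. The second follows from $|\det(I-T)|\leq\prod_j(1+s_j(T))$ and the singular value inequality $s_{J+j}(K+K')\leq s_j(K')$.

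For $\re w\geq1$ let $e_w(x)=e^{-wx}$, a vector of norm less than one in $L^2(0,\infty)$. Let $e_w\otimes e_{-v}$ be the operator with kernel $e^{-wx+vx'}$. If $\nu$ is a finite complex measure on $\{\re w\geq1,\ \re v\leq-1\}$, then $\int e_w\otimes e_{-v}\,d\nu$ has trace norm at most $\int d|\nu|$. Integrating out the $x$ variables in its Fredholm series gives
\begin{equation}\label{eq:series}
\det\Big(I-\int e_w\otimes e_{-v}\,d\nu\Big)=\sum_{l\geq0}\frac{(-1)^l}{l!}\int\det\Big[\frac1{w_i-v_j}\Big]_{i,j=1}^l\prod_{i=1}^l\nu(dw_i,dv_i).
\end{equation}

Finally, $F(s)=\exp(-\int_s^\infty(x-s)\mathsf q(x)^2dx)$, where $\mathsf q''=x\mathsf q+2\mathsf q^3$, $\mathsf q\sim\Ai$ at $+\infty$ and $\mathsf q\sim\sqrt{-x/2}$ at $-\infty$ \cite{TW,HM}. Differentiating, one gets for each $r\geq1$
\begin{equation}\label{eq:tails}
|F^{(r)}(s)|\leq C_re^{-cs^{3/2}},\qquad |F^{(r)}(-s)|\leq C_re^{-cs^3},\qquad s\geq0 .
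\end{equation}

Introduce the multisets
\[
\cA=\{\sigma(\alpha_i+l):1\leq i\leq n,\ l\in\Z_{\geq0}\},\qquad \cB=\{\sigma(\beta_j+l):1\leq j\leq N,\ l\in\Z_{\geq0}\},
\]
and write $\sum_a$ for a sum over both. Then $\kappa_k=\sum_{\cA}a^{-k}-(-1)^k\sum_{\cB}a^{-k}$, and
\begin{equation}\label{eq:basic}
\kappa_2=0,\qquad \kappa_3=\sum_aa^{-3}=1,\qquad a\geq1/\e,\qquad\sigma\geq1/\e,\qquad|\kappa_k|\leq\e^{k-3}\quad(k\geq3).
\end{equation}

\begin{lem}\label{lem:const}
We have $\min\{\e^2,\e^5\}\leq\rho\leq2\e^2$ and $\min\{n,N\}\geq\e^{-3}/4$. A monomial of weight $j\geq2$ in $\sigma^{-1},\kappa_4,\kappa_5,\dots$ has modulus at most $\rho\e^{j-2}$.
\end{lem}

\begin{proof}
The upper bound on $\rho$ follows from \eqref{eq:basic}. If $m=1$ then $\sigma^{-2}=\e^2$. Otherwise $1/\e\in\cA\cup\cB$, and so $\kappa_5\geq\e^5$. Next, $\kappa_2=0$ and $\sigma(\alpha_i+l)\geq(1+l)/\e$ give $1=\kappa_3\leq2\e\sum_\cA a^{-2}\leq\frac{\pi^2}3n\e^3$, and likewise for $N$.

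By Cauchy-Schwarz, $\kappa_4^2\leq\kappa_5$. A monomial of weight at least two contains either a factor $\kappa_k$ with $k\geq5$, for which $|\kappa_k|\leq\kappa_5\e^{k-5}$, or two factors from $\{\sigma^{-1},\kappa_4\}$, each of modulus at most $\sqrt\rho$. Bound the remaining factors by \eqref{eq:basic}.
\end{proof}

Theorem \ref{thm:BE} follows from Theorem \ref{thm:edge}. If $\e\leq\e_1$, use \eqref{eq:edge} with $q=1$ and $F_1=0$. If $\e>\e_1$, then $\rho$ is bounded below by an absolute constant and there is nothing to prove.

We turn to Theorem \ref{thm:edge}. Unless we say otherwise, the constants $C,c>0$ depend only on the orders $q,r$ of expansion and differentiation, and $\e$ is smaller than such a constant. In particular $\sigma$, $n$ and $N$ are large. We may assume $n\geq N$. Indeed, transposing the rectangle only reverses the signs of $\kappa_4,\kappa_6,\dots$, and by Proposition \ref{prop:alg} this does not affect the functions $F_j$ defined in \eqref{eq:Fj} below.

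The proof has five steps. Step 1 bounds the Gamma factors. Step 2 continues the Laplace transform and bounds its growth. Step 3 expands it, Step 4 inverts it, and Step 5 deals with the left tail.

\medskip
\noindent{\bf Step 1:} Let
\[
\Phi(w)=e^{-\mu w/\sigma}\prod_i\frac{\Gamma(\alpha_i-w/\sigma)}{\Gamma(\alpha_i)}\prod_j\frac{\Gamma(\beta_j)}{\Gamma(\beta_j+w/\sigma)} .
\]
By the Taylor series of $\log\Gamma$ and \eqref{eq:basic},
\begin{equation}\label{eq:taylor}
\log\Phi(w)=\frac{w^3}3+\sum_{k\geq4}\frac{\kappa_k}kw^k,\qquad|w|<1/\e .
\end{equation}
Comparing logarithms near the origin gives the identity of meromorphic functions
\begin{equation}\label{eq:prod}
\Phi(w)=\frac{\prod_{a\in\cB}E(w/a)}{\prod_{a\in\cA}E(-w/a)},\qquad E(z)=(1+z)e^{-z+z^2/2}.
\end{equation}
Write $\cV=\cV_1$ and $\cW=\cW_1$. We measure decay by the function
\[
\lambda(y)=\sum_a\frac{y^2}{a(a^2+y^2)},
\]
which increases with $|y|$ and is at most $y^2$.

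\begin{lem}\label{lem:Phi}
(1) For real $y$,
\[
\lambda(y)\geq\frac{y^2}{1+\e^2y^2}\qquad\text{and}\qquad\sigma\lambda(y)\geq\frac1{3\e^3}\log\Big(1+\frac{y^2}{\sigma^2}\Big).
\]
(2) If $w\in\cW$ and $y=\im w$, then $|\Phi(w)|$ and $|\Phi(-w)|^{-1}$ are at most $Ce^{-|y|\lambda(y)/9}$.

\noindent(3) If $x>0$ and $y^2\geq\frac23x^2$, then $|\Phi(x+\I y)/\Phi(-x+\I y)|\leq e^{-x\lambda(y)/3}$.
\end{lem}

\begin{proof}
(1) The first bound follows from \eqref{eq:basic}. For the second put $t=y/\sigma$, and let $\theta$ be one of the $n+N$ parameters. Its contribution to $\sigma\lambda(y)$ is at least
\[
\int_\theta^\infty\frac{t^2\,dx}{x(x^2+t^2)}=\frac12\log\Big(1+\frac{t^2}{\theta^2}\Big)\geq\frac12\min\{1,\theta^{-2}\}\log(1+t^2).
\]
Its contribution to $\e^{-3}=m^3\sigma^3$ is $m^3\zeta(3,\theta)\leq m^3(\theta^{-3}+\frac12\theta^{-2})\leq\frac32\min\{1,\theta^{-2}\}$. Now sum over the parameters.

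(2) Exchanging $\cA$ and $\cB$ turns $\Phi(w)$ into $1/\Phi(-w)$, so it is enough to bound $\Phi(w)$. By conjugation we may take $y\geq0$. For $y\leq270$ the bound follows from \eqref{eq:taylor}, so let $y\geq270$. For $t\geq0$ and either sign,
\[
\pm\frac d{dt}\log\big|E(\pm(1+\I)t)\big|=-\frac{2t^2}{1\pm2t+2t^2}\leq-\frac23\,\frac{t^2}{1+t^2}.
\]
Hence $\pm\log|E(\pm(1+\I)t)|\leq-\frac29t^3/(1+t^2)$, and \eqref{eq:prod} gives $\log|\Phi(y+\I y)|\leq-\frac29y\lambda(y)$.

It remains to move one unit to the right. Let $z=x+y+\I y$ with $0\leq x\leq1$. Then $|z|^2\leq5y^2$ and $|a\pm z|\geq(a+y)/\sqrt5-1\geq(a+y)/3$. Since $E'(z)/E(z)=z^2/(1+z)$,
\[
\Big|\frac{\Phi'(z)}{\Phi(z)}\Big|\leq15\sum_a\frac{y^2}{a^2(a+y)}\leq15\sum_a\Big(\frac1y+\frac1a\Big)\frac{y^3}{a(a^2+y^2)}\leq\frac19\,y\lambda(y)
\]
as soon as $\e\leq1/270$. This proves (2).

(3) The hypothesis is invariant under scaling of $(x,y)$. By \eqref{eq:prod} it is therefore enough to show that it implies
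\begin{equation}\label{eq:mirror}
\log\Big|\frac{E(x+\I y)}{E(-x+\I y)}\Big|\leq-\frac{xy^2}{3(1+y^2)},
\end{equation}
and then to sum over the points $(x/a,y/a)$. Put $t=x^2+y^2$ and $T=2x/(1+t)<1$. The left side of \eqref{eq:mirror} equals
\[
\frac12\log\frac{1+T}{1-T}-2x\leq T+\frac{T^3}{3(1-T^2)}-T(1+t)=-T\Big(t-\frac{4x^2}{3((1+t)^2-4x^2)}\Big).
\]
As $x^2\leq\frac35t$, we have $(1+t)^2-4x^2\geq(t-\frac15)^2+\frac{24}{25}$, so the last fraction is at most $\frac56t$. The left side of \eqref{eq:mirror} is thus at most $-Tt/6=-xt/(3(1+t))$, and $t\geq y^2$.
\end{proof}

\noindent{\bf Step 2:} We define a complex measure $\nu=\sum_{k\geq0}\nu_k$ on pairs $(w,v)$. Its first part is carried by $\cW\times\cV$:
\[
\nu_0(dw,dv)=S(w-v)\,\frac{\Phi(w)}{\Phi(v)}\,\frac{dw\,dv}{(2\pi\I)^2},\qquad S(z)=\frac{\pi/\sigma}{\sin(\pi z/\sigma)} .
\]
For $k\geq1$ put $y_k=k\sigma/2-1$, and let
\[
\nu_k(dw,dv)=(-1)^{k-1}\frac{\Phi(w)}{\Phi(v)}\frac{dv}{2\pi\I}\qquad\text{on}\qquad v=-\frac{k\sigma}2+\I y,\quad w=v+k\sigma,\quad|y|\geq y_k .
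\]
Thus $\re w\geq1$ and $\re v\leq-1$ on the support of $\nu$. We write
\[
h=\max\{|\im w|,|\im v|\},\qquad\omega(s)=e^{-2\max\{\re s,0\}} .
\]

\begin{lem}\label{lem:mass}
Let $L\geq2$ and $R\geq1$ satisfy $\lambda(R)\geq108L$. If $\re s\geq-L$ and $|\im s|\leq2$, then
\[
\int_{h\leq R}|e^{-s(w-v)}|\,d|\nu|\leq e^{CLR}\omega(s),\qquad\int_{h>R}|e^{-s(w-v)}|\,d|\nu|\leq C(e^{-R}+e^{-\sigma})\,\omega(s).
\]
\end{lem}

\begin{proof}
On the support of $\nu$ we have $2\leq\re(w-v)\leq2+2h$ and $|\im(w-v)|\leq2h$. Hence
\begin{equation}\label{eq:exp}
|e^{-s(w-v)}|\leq\omega(s)e^{2L+4Lh}.
\end{equation}
The poles of $S$ meet $\cW\times\cV$, but they are integrable:
\begin{equation}\label{eq:S}
\iint_{\cW\times\cV,\ h\leq t}|S(w-v)|\,|dw|\,|dv|\leq Ct^2,\qquad t\geq1 .
\end{equation}
To see this, use $|S(z)|\leq\pi/(2\dist(z,\sigma\Z))$. If $\im w$ and $\im v$ have opposite signs, then $w-v=2+x\pm\I x$ with $x\geq0$, which is at distance at least $1$ from $\sigma\Z$. On each of the two quadrants where the signs agree, $(\im w,\im v)\mapsto w-v$ is an affine map into the plane with Jacobian $\pm2$. The area integral of $1/\dist(z,\sigma\Z)$ over any unit square is at most $C$, and \eqref{eq:S} follows.

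By Lemma \ref{lem:Phi}, the ratio $|\Phi(w)/\Phi(v)|$ is at most $Ce^{-h\lambda(h)/9}$ on $\cW\times\cV$. On the support of $\nu_k$, $k\geq1$, it is at most $e^{-k\sigma\lambda(h)/6}$; part (3) applies because $y_k\geq0.9\,k\sigma/2$. At most $R$ of these supports meet $\{h\leq R\}$. So $|\nu|(h\leq R)\leq CR^2$, and \eqref{eq:exp} gives the first bound.

For $h>R$ we have $2L+4Lh-h\lambda(h)/9\leq-6Lh$. Summing \eqref{eq:S} over unit intervals of $h$, we find that $\nu_0$ contributes at most $Ce^{-R}\omega(s)$ to the second integral. For $k\geq1$, the contribution of $\nu_k$ is at most
\[
\omega(s)\int_{|y|\geq\max\{R,y_k\}}e^{k\sigma(L-\lambda(y)/6)}\,dy\leq\omega(s)\int_{|y|\geq\sigma/3}e^{-k\sigma\lambda(y)/9}\,dy .
\]
On this range Lemma \ref{lem:Phi}(1) gives $\lambda(y)\geq\e^{-2}/10\geq36$ and $\sigma\lambda(y)\geq18\log(1+y^2/\sigma^2)$. The last integrand is therefore at most $e^{-2k\sigma}(1+y^2/\sigma^2)^{-1}$. The sum over $k$ is at most $Ce^{-\sigma}\omega(s)$.
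\end{proof}

Since $\lambda$ is unbounded, the lemma shows that
\[
K_s=\int e^{-s(w-v)}\,e_w\otimes e_{-v}\,d\nu,\qquad D(s)=\det(I-K_s)_{L^2(0,\infty)}
\]
are holomorphic in the strip $|\im s|<2$, the former in trace norm.

\begin{prop}\label{prop:laplace}
If $|\im s|<\pi/(2\sigma)$, then $D(s)=\EE\exp(-e^{-\mu-\sigma s}Z)$.
\end{prop}

\begin{proof}
Both sides are holomorphic, so we may fix $s$ real. No uniformity in the parameters is needed in this proof.

Let $\xi=(\xi_+,\xi_-)$ be a pair of nonzero complex numbers with $\pm\arg\xi_\pm\in[\frac\pi2,\frac{3\pi}4]$. Define $\nu^\xi$ in the same way as $\nu$, except that for each $k\geq1$ the variable $v$ runs over the two rays $-k\sigma/2\pm\I y_k+t\xi_\pm$, $t\geq0$, still with $w=v+k\sigma$. Put
\[
T_l(\xi)=\frac{(-1)^l}{l!}\int\det\Big[\frac1{w_i-v_j}\Big]_{i,j=1}^l\prod_{i=1}^le^{-s(w_i-v_i)}\nu^\xi(dw_i,dv_i).
\]
We claim that $T_l$ does not depend on $\xi$.

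The curve $\xi_+\R_+\cup\xi_-\R_+$ is a graph $x=\varphi(y)$, with $\varphi$ $1$-Lipschitz and $\varphi(0)=0$. The rays for $v$ start on $\cV$, those for $w$ start on $\cW$, and all of them run parallel to this graph. So on the whole support of $\nu^\xi$ we have $\re v\leq\varphi(\im v)-1$ and $\re w\geq\varphi(\im w)+1$. It follows that $|w_i-v_j|\geq1$ for all $i,j$. Moreover, $\Gamma(z+1)=z\Gamma(z)$ gives
\[
\Big|\frac{\Phi(v+k\sigma)}{\Phi(v)}\Big|\leq e^{-k\mu}\Big(\frac\sigma{|\im v|}\Big)^{k(n+N)},
\]
and $|\im v|\geq k\sigma/3+t|\im\xi_\pm|$ on the rays. After multiplication by $e^{-sk\sigma}$ this is integrable in $t$ and summable in $k$, locally uniformly in $\xi$. Together with Lemma \ref{lem:mass} for $\nu_0$, it shows that $T_l$ converges absolutely, is continuous in $\xi$, and is holomorphic in each of $\xi_\pm$ inside its sector. But $T_l$ is unchanged when $\xi_+$ or $\xi_-$ is multiplied by a positive number. Hence it is constant.

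For $\xi_\pm=\pm\I$ we have $\nu^\xi=\nu$, and $\sum_lT_l=D(s)$ by \eqref{eq:series}. Now take $\xi_\pm=e^{\pm3\pi\I/4}$, so that the rays form the part $|\im v|\geq y_k$ of $\cV$. Apply Proposition \ref{prop:BCD} with $u=e^{-\mu-\sigma s}$ and $\delta=1/\sigma$, and dilate the variables by $\sigma$. Then push the detour in the $w$ contour back onto $\cW$. For $|\im v|\notin\{y_1,y_2,\dots\}$, this crosses exactly the poles $w=v+k\sigma$ with $y_k<|\im v|$. The kernel on $\cV$ becomes
\[
-\int_\cW S(w-v)\frac{\Phi(w)}{\Phi(v)}\frac{e^{-s(w-v)}}{w-v'}\frac{dw}{2\pi\I}\ -\sum_{k\geq1:\ y_k<|\im v|}(-1)^{k-1}\frac{\Phi(v+k\sigma)}{\Phi(v)}\frac{e^{-sk\sigma}}{v+k\sigma-v'} .
\]
By linearity of the determinant in each row, the $l$th term of the series in Proposition \ref{prop:BCD} equals $T_l(\xi)$.
\end{proof}

The next bound says that the continued Laplace transform grows at most like $\exp({\rm const}\cdot|u|^{1/2})$. Its proof uses the fact that the large part of $K_s$ is close to an operator of moderate rank.

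\begin{lem}\label{lem:growth}
If $L\geq2$, $\re s\geq-L$ and $|\im s|\leq1$, then $|D(s)|+|D'(s)|\leq\exp(e^{\sigma L/2})$.
\end{lem}

\begin{proof}
First let $\re s\geq-L$ and $|\im s|<2$, and put $R=e^{\sigma L/20}$. Lemma \ref{lem:Phi}(1) gives $\sigma\lambda(R)\geq\frac23\e^{-3}(\sigma L/20-\log\sigma)\geq108\sigma L$. Split $K_s=K^{\leq}+K^{>}$ according to whether $h\leq R$. By Lemma \ref{lem:mass}, $\|K^>\|_1\leq C$, and the measure defining $K^\leq$ has total variation at most $e^{C_1LR}$ for an absolute constant $C_1$.

Expand $e_w$ in the orthonormal basis $\sqrt2e^{-x}\mathsf L_j(2x)$, $j\geq0$, where $\mathsf L_j$ are the Laguerre polynomials. The $j$th coefficient is $\sqrt2(w-1)^j/(w+1)^{j+1}$. Let $\Pi_J$ be the projection onto the first $J$ basis vectors. On the support of $\nu$ with $h\leq R$ we have $\re w\geq1$ and $|w+1|\leq4R$, so
\[
\|(I-\Pi_J)e_w\|=\Big(1-\frac{4\re w}{|w+1|^2}\Big)^{J/2}\|e_w\|\leq e^{-J/(8R^2)} .
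\]
With $J=\lceil8C_1LR^3\rceil$ this gives $\|(I-\Pi_J)K^\leq\|_1\leq1$. Apply \eqref{eq:rank} with $K=\Pi_JK^\leq$ and $K'=K_s-K$ to get
\[
\log|D(s)|\leq CL^2R^4\leq Ce^{0.3\sigma L}.
\]
Now use this with $\frac32L$ in place of $L$, together with Cauchy's estimate on discs of radius $\frac12$. In the region of the lemma we obtain $\log(|D|+|D'|)\leq Ce^{0.45\sigma L}\leq e^{\sigma L/2}$.
\end{proof}

\noindent{\bf Step 3:} Define polynomials $P_j(w,v)$, with $P_0=1$, by
\begin{equation}\label{eq:H}
H_z(w,v)=\frac{\pi z(w-v)/\sigma}{\sin(\pi z(w-v)/\sigma)}\exp\Big(\sum_{k\geq4}z^{k-3}\frac{\kappa_k}k(w^k-v^k)\Big)=\sum_{j\geq0}z^jP_j(w,v).
\end{equation}
Let
\[
K^{(j)}_s=\iint_{\cW\times\cV}\frac{P_j(w,v)}{w-v}\,e^{(w^3-v^3)/3-s(w-v)}\,e_w\otimes e_{-v}\,\frac{dw\,dv}{(2\pi\I)^2}.
\]
Let $D_j(s)$ be the coefficient of $z^j$ in the entire function
\[
\Theta_s(z)=\det\Big(I-\sum_{i=0}^qz^iK_s^{(i)}\Big);
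\]
it is the same for all $q\geq j$. The kernel of $K_s^{(0)}$ is the shifted Airy kernel $\int_0^\infty\Ai(x+s+t)\Ai(x'+s+t)\,dt$, so $D_0=F$.

Set $L_0=\sqrt{\log(1/\e)}$. With this choice $e^{CL_0^{3/2}}$ grows more slowly than any power of $1/\e$, while $e^{-cL_0^3}$ decays faster than any power of $\e$.

\begin{prop}\label{prop:expand}
Fix $q,r\geq0$. For $\re s\geq-4L_0$ and $|\im s|\leq3\e$,
\[
\Big|\partial_s^r\Big(D(s)-\sum_{j=0}^qD_j(s)\Big)\Big|\leq C\e^{q+1/2}\omega(s),\qquad\big|\partial_s^r(D(s)-1)\big|\leq C\e^{-1/2}\omega(s).
\]
\end{prop}

\begin{proof}
Put $L=5L_0$ and $R=\e^{-1/5}$. Then $\lambda(R)\geq R^2/2\geq108L$ and $R<y_1$. By \eqref{eq:taylor}, on $\{h\leq R\}$ we have
\[
d\nu=\frac{H_1(w,v)}{w-v}\,e^{(w^3-v^3)/3}\,\frac{dw\,dv}{(2\pi\I)^2}.
\]
Let $b=2+2h$, which bounds $|w|$ and $|v|$ on $\cW\times\cV$. If $|z|\leq(4\e b^4)^{-1}$, then $|z(w-v)/\sigma|\leq\frac12$, and the $k$th term of the sum in \eqref{eq:H} has modulus at most $4^{3-k}$. So $|H_z|\leq C$ on this disc, and Cauchy's estimate gives
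\[
|P_j|\leq C(4\e b^4)^j\quad\text{on }\cW\times\cV,\qquad\Big|H_1-\sum_{j=0}^qP_j\Big|\leq C(4\e b^4)^{q+1}\quad\text{if }h\leq R .
\]
On $\cW\times\cV$ we also have $|e^{(w^3-v^3)/3}|\leq Ce^{-h^3/2}$. The integral of $b^{4q+4}e^{2L+4Lh-h^3/2}$ over $\cW\times\cV$ is at most $Ce^{CL^{3/2}}$, and its part with $h>R$ is at most $Ce^{-R}$. Combine these bounds with \eqref{eq:exp} and the second estimate of Lemma \ref{lem:mass}. For $\re s\geq-L$ and $|\im s|<2$ we get
\begin{equation}\label{eq:Kexp}
\|K_s^{(j)}\|_1\leq M\e^j\omega(s)\quad(0\leq j\leq q),\qquad\Big\|K_s-\sum_{j=0}^qK_s^{(j)}\Big\|_1\leq M\e^{q+1}\omega(s),
\end{equation}
where $M=Ce^{CL_0^{3/2}}\geq2$.

In the exponent of \eqref{eq:lip} we need a better bound on $K^{(0)}_s$. For real $s\geq-L$ this operator is nonnegative, so
\[
\|K^{(0)}_s\|_1=\int_0^\infty x\Ai(x+s)^2\,dx\leq CL^{3/2}.
\]
By \eqref{eq:Kexp} and Cauchy's estimate, $\|\partial_sK_s^{(0)}\|_1\leq M$ on the region
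\[
\Omega=\{\re s\geq-L+1,\ |\im s|\leq1/M\}.
\]
Hence $\|K_s^{(0)}\|_1\leq CL^{3/2}$ throughout $\Omega$.

Let $s\in\Omega$ and $|z|\leq1/(2M\e)$, a radius which exceeds $2$. Then $\|\sum_{j=1}^qz^jK^{(j)}_s\|_1\leq\omega(s)\leq1$, and \eqref{eq:lip} with $K'=0$ gives $|\Theta_s(z)-1|\leq M^C\omega(s)$. Cauchy's estimate in $z$, and \eqref{eq:lip} with \eqref{eq:Kexp}, now yield
\[
\Big|\Theta_s(1)-\sum_{j=0}^qD_j(s)\Big|+\big|D(s)-\Theta_s(1)\big|\leq M^C\e^{q+1}\omega(s).
\]
In particular $|D(s)-1|\leq M^C\omega(s)$ on $\Omega$. Each point of the region in the proposition is the center of a disc of radius $1/(2M)$ contained in $\Omega$. Taking $r$ derivatives therefore costs a factor $CM^r$. Since $M^C\leq\e^{-1/2}$ for small $\e$, the proof is complete.
\end{proof}

\noindent{\bf Step 4:} Let $\cH=\{1-|y|+\I y:y\in\R\}$ and $\tau(u)=(\gE+\log u)/\sigma$, with the principal logarithm.

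\begin{lem}\label{lem:invert}
The variable $X$ has the continuous density
\begin{equation}\label{eq:invert}
f(s)=\frac1{2\pi\I}\int_\cH e^u\,D'(s-\tau(u))\,\frac{du}u .
\end{equation}
\end{lem}

\begin{proof}
Fix real $s$ and let $W=e^{\sigma(X-s)}$. This variable has no atoms, since it is the product of $d_{1,1}$ and an independent positive variable. Proposition \ref{prop:laplace} says that $\EE e^{-uW}=D(s-\tau(u))$ for $\re u>0$. Laplace inversion for the continuous monotone function $t\mapsto\PP(W\leq t)$, at $t=1$, gives
\[
\PP(X\leq s)=\lim_{T\to\infty}\frac1{2\pi\I}\int_{1-\I T}^{1+\I T}e^u\,D(s-\tau(u))\,\frac{du}u .
\]
Consider the two closed sectors of opening $\pi/4$ between $1+\I\R$ and $\cH$. By Lemma \ref{lem:growth}, in these sectors $|D(s-\tau(u))|+|D'(s-\tau(u))|\leq\exp(C'|u|^{1/2})$. Here $C'$ may depend on the parameters and, locally boundedly, on $s$. The function $e^{u/2}D(s-\tau(u))$ is therefore bounded on $\cH$. It is also bounded on $1+\I\R$, where $|\EE e^{-uW}|\leq1$. By the Phragm\'en-Lindel\"of principle it is bounded in both sectors. Jordan's lemma, applied to the remaining factor $e^{u/2}/u$, lets us move the contour to $\cH$. The bound on $D'$ then justifies differentiation under the integral.
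\end{proof}

Define constants $c_r$ and functions $F_j$ by
\begin{equation}\label{eq:Fj}
\sum_{r\geq0}c_rz^r=\frac{e^{-\gE z}}{\Gamma(1+z)}=1-\frac{\pi^2}{12}z^2+\frac{\zeta(3)}3z^3+\cdots,\qquad F_j=\sum_{r=0}^j\frac{c_r}{\sigma^r}\,D_{j-r}^{(r)} .
\end{equation}
By Proposition \ref{prop:alg} below, these $F_j$ have the form and the first values stated in Theorem \ref{thm:edge}. Differentiating Hankel's formula $\frac1{2\pi\I}\int_\cH e^uu^{-1-z}du=1/\Gamma(1+z)$ gives
\begin{equation}\label{eq:hankel}
\frac1{2\pi\I}\int_\cH e^u\,\frac{(-\tau(u))^r}{r!}\,\frac{du}u=\frac{c_r}{\sigma^r} .
\end{equation}
We claim that for every $q\geq0$,
\begin{equation}\label{eq:local}
\Big|f(s)-\sum_{j=0}^qF_j'(s)\Big|\leq C\e^{q+1/2}\omega(s),\qquad s\geq-L_0 .
\end{equation}

Fix such an $s$ and put $s_+=\max\{s,0\}$. On $\cH$ we have $|e^u|\leq Ce^{-|u|/2}$, $|u|\geq1/\sqrt2$, $|\im\tau|\leq3\e$ and $|\tau|\leq\e(3+|\log|u||)$. Let $\cH_1$ be the part of $\cH$ on which $\re(s-\tau(u))\geq-4L_0$, and let $\cH_2$ be the rest.

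For $u\in\cH_2$ put $L=\re\tau(u)-s>4L_0$. Then
\[
\log|u|=\sigma(L+s)-\gE\geq\sigma\big(\tfrac23L+s_+\big).
\]
Thus $|u|\geq\sigma(1+s_+)$, and Lemma \ref{lem:growth} gives $|D'(s-\tau(u))|\leq\exp(|u|^{3/4})$. The contribution of $\cH_2$ to \eqref{eq:invert} is therefore at most $Ce^{-c\sigma(1+s_+)}\leq C\e^{q+1}\omega(s)$. The same bound holds for its contribution to \eqref{eq:hankel} when $r\leq q$.

For $u\in\cH_1$, the segment from $s$ to $s-\tau(u)$ lies in the region of Proposition \ref{prop:expand}. By the second estimate there and Taylor's theorem,
\[
\Big|D'(s-\tau)-\sum_{r=0}^qD^{(r+1)}(s)\frac{(-\tau)^r}{r!}\Big|\leq C\e^{-1/2}|\tau|^{q+1}e^{2|\tau|}\omega(s).
\]
Integrating, and using \eqref{eq:hankel} and $|D^{(r+1)}(s)|\leq C\e^{-1/2}$, we obtain
\[
f(s)=\sum_{r=0}^q\frac{c_r}{\sigma^r}D^{(r+1)}(s)+O\big(\e^{q+1/2}\omega(s)\big).
\]
Expanding $D^{(r+1)}$ to order $q-r$ by Proposition \ref{prop:expand} gives \eqref{eq:local}.

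\medskip
\noindent{\bf Step 5:} By \eqref{eq:local}, \eqref{eq:tails} and $e^{L_0}\leq\e^{-1/4}$,
\begin{equation}\label{eq:right}
\int_{-L_0}^\infty e^{|s|}\Big|f-\sum_{j=0}^qF_j'\Big|\,ds+\int_{-\infty}^{-L_0}e^{|s|}\sum_{j=0}^q|F_j'|\,ds\leq C\e^{q+1/4}.
\end{equation}
Both $f$ and $\sum_{j\leq q}F_j'$ have integral one. Hence $\PP(X\leq-L_0)\leq C\e^{q+1/4}$ and $\PP(X\leq0)\geq F(0)/2$.

To go further left we use convexity. The variable $\log d_{i,j}$ has density proportional to $\exp(-(\alpha_i+\beta_j)x-e^{-x})$, which is log-concave, and $\log Z$ is a convex function of these independent variables. By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Prek}, the function $s\mapsto\PP(X\leq s)$ is log-concave. Let
\[
\vartheta=\frac{\PP(X\leq-L_0)}{\PP(X\leq0)}\leq C\e^{q+1/4}\leq e^{-2L_0}.
\]
Log-concavity at the points $-t\leq-L_0<0$ gives $\PP(X\leq-t)\leq\vartheta^{t/L_0}\leq\vartheta e^{-2(t-L_0)}$. Consequently
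\[
\int_{-\infty}^{-L_0}e^{|s|}f(s)\,ds\leq2\vartheta e^{L_0}\leq C\e^q .
\]

Together with \eqref{eq:local} and \eqref{eq:right}, this shows that for every $q$ the left side of \eqref{eq:edge} is at most $C\e^q$. Use this with $q+4$ in place of $q$. By Lemma \ref{lem:const} we have $\e^{q+4}\leq\rho\e^{q-1}$. By the same lemma and \eqref{eq:tails}, the terms $F_j'$ with $q<j\leq q+4$ contribute at most $C\rho\e^{q-1}$. This proves Theorem \ref{thm:edge}. \qed

\section{Reduction of the corrections to derivatives of $F$}\label{sec:alg}

This section uses only the definition of the functions $D_j$ given in Step 3.

\begin{prop}\label{prop:alg}
For $j\geq1$, the function $D_j$ is a correction of weight $j$. It vanishes when $j$ is odd, and it is unchanged when the signs of $\kappa_4,\kappa_6,\dots$ are all reversed. Moreover,
\[
D_2=\Big(\frac{\kappa_4^2}4-\frac{\kappa_5}5\Big)s^2F'+\Big(\frac{\kappa_4^2}8-\frac{\kappa_5}5+\frac{\pi^2}{6\sigma^2}\Big)F'' .
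\]
\end{prop}

We need some notation. Given $w\in\cW^l$ and $v\in\cV^l$, list these $2l$ variables as $x_1,\dots,x_{2l}$. Put $t_a=1$ if $x_a$ is one of the $w_i$, and $t_a=-1$ otherwise. Let
\[
p_k=\sum_{a=1}^{2l}t_ax_a^k=\sum_{i=1}^l(w_i^k-v_i^k),\qquad\Delta=\det\Big[\frac1{w_i-v_j}\Big]_{i,j=1}^l=\pm\prod_{a<b}(x_a-x_b)^{t_at_b}.
\]
The last equality is the Cauchy determinant. Note that $p_0=0$. For a polynomial $g$ in $p_1,p_2,\dots$, define
\[
\av g=\sum_{l\geq0}\frac{(-1)^l}{(l!)^2}\int_{\cW^l\times\cV^l}g\,\Delta^2\,e^{p_3/3-sp_1}\prod_{i=1}^l\frac{dw_i\,dv_i}{(2\pi\I)^2},
\]
where the term $l=0$ is the constant term of $g$. Hadamard's inequality gives $|\Delta|^2\leq l^l$, so the series converges absolutely and locally uniformly in $s$. In particular $\av{p_1g}=-\partial_s\av g$.

\begin{lem}\label{lem:vir}
For $r\geq0$ let $\cL_r=\sum_{k\geq1}kp_{k+r-1}\,\partial/\partial p_k$. Then, for every polynomial $g$,
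\begin{equation}\label{eq:vir}
\av{p_{r+2}\,g}=s\av{p_r\,g}-\sum_{i=0}^{r-1}\av{p_i\,p_{r-1-i}\,g}-\av{\cL_rg}.
\end{equation}
\end{lem}

\begin{proof}
The vector field $\sum_ax_a^r\partial_{x_a}$ acts on polynomials in the $p_k$ as $\cL_r$. It sends $p_3/3-sp_1$ to $p_{r+2}-sp_r$, and it multiplies $\Delta^2$ by
\[
\sum_{a\neq b}t_at_b\frac{x_a^r-x_b^r}{x_a-x_b}=\sum_{i=0}^{r-1}p_i\,p_{r-1-i}-\sum_a\partial_{x_a}(x_a^r).
\]
Therefore
\[
\sum_a\partial_{x_a}\big(x_a^r\,g\,\Delta^2e^{p_3/3-sp_1}\big)=\Big(\cL_rg+\Big(p_{r+2}-sp_r+\sum_{i=0}^{r-1}p_i\,p_{r-1-i}\Big)g\Big)\Delta^2e^{p_3/3-sp_1}.
\]
The functions being differentiated are holomorphic near $\cW^l\times\cV^l$ and decay rapidly along it. So the left side integrates to zero, and summing over $l$ gives \eqref{eq:vir}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alg}]
Expand $\Theta_s(z)$ by \eqref{eq:series}. By Hadamard's inequality the series converges locally uniformly in $z$, so coefficients can be extracted term by term. Thus $D_j$ is the coefficient of $z^j$ in the formal power series
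\[
\sum_{l\geq0}\frac{(-1)^l}{l!}\int\Delta\prod_{i=1}^l\frac{H_z(w_i,v_i)}{w_i-v_i}\ e^{p_3/3-sp_1}\prod_{i=1}^l\frac{dw_i\,dv_i}{(2\pi\I)^2}.
\]
Since $\Delta$ is antisymmetric in the $v_i$, the first product may be replaced by $\frac1{l!}\det[H_z(w_i,v_k)/(w_i-v_k)]_{i,k=1}^l$. By the trigonometric Cauchy determinant,
\[
\det\Big[\frac{H_z(w_i,v_k)}{w_i-v_k}\Big]=\Delta\,\exp\Big(\sum_{k\geq4}z^{k-3}\frac{\kappa_k}kp_k\Big)\prod_{a<b}\Big(\frac{\sin(\pi z(x_a-x_b)/\sigma)}{\pi z(x_a-x_b)/\sigma}\Big)^{t_at_b}.
\]
Now use
\[
\log\frac{\sin\pi x}{\pi x}=-\sum_{k\geq1}\frac{\zeta(2k)}kx^{2k},\qquad\sum_{a<b}t_at_b(x_a-x_b)^{2k}=\frac12\sum_{i=0}^{2k}(-1)^i\binom{2k}ip_i\,p_{2k-i}.
\]
We arrive at the following identity of formal power series in $z$:
\begin{equation}\label{eq:gen}
\sum_{j\geq0}z^jD_j=\Big\langle\exp\Big(\sum_{k\geq4}z^{k-3}\frac{\kappa_k}kp_k-\sum_{k\geq1}\frac{\zeta(2k)z^{2k}}{2k\,\sigma^{2k}}\sum_{i=0}^{2k}(-1)^i\binom{2k}ip_i\,p_{2k-i}\Big)\Big\rangle .
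\end{equation}
In particular $\av1=D_0=F$, and so $\av{p_1^r}=(-1)^rF^{(r)}$.

Give $p_k$ degree $k$. A nonconstant monomial in the $p_k$ is either a power of $p_1$, or equals $p_{r+2}\,g$ for some $r\geq0$. In the second case \eqref{eq:vir} expresses its bracket through brackets of nonconstant monomials of lower degree, with coefficients in $\Z[s]$. By induction, the bracket of every nonconstant monomial is a combination of $F',F'',\dots$ with coefficients in $\Z[s]$. In \eqref{eq:gen} the power of $z$ counts the weight, so $D_j$ is a correction of weight $j$ for $j\geq1$.

The change of variables $(w_i,v_i)\mapsto(-v_i,-w_i)$ preserves $\Delta^2$, $p_1$, $p_3$ and the integration, and it sends $p_k$ to $(-1)^{k-1}p_k$. In \eqref{eq:gen} its effect is that of reversing the signs of $\kappa_4,\kappa_6,\dots$, which is also the effect of $z\mapsto-z$. This proves both symmetry statements.

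Finally, \eqref{eq:gen} gives
\[
D_2=\frac{\kappa_5}5\av{p_5}+\frac{\kappa_4^2}{32}\av{p_4^2}+\frac{\pi^2}{6\sigma^2}\av{p_1^2}.
\]
Applying \eqref{eq:vir} with $(r,g)=(1,1)$, $(3,1)$, $(0,p_4)$ and $(2,p_4)$, we find
\begin{align*}
\av{p_3}&=s\av{p_1}=-sF', &\av{p_5}&=s\av{p_3}-\av{p_1^2}=-s^2F'-F'',\\
\av{p_2p_4}&=-4\av{p_3}=4sF', &\av{p_4^2}&=s\av{p_2p_4}-4\av{p_5}=8s^2F'+4F''.
\end{align*}
Substituting these values gives the formula for $D_2$.
\end{proof}

\end{document}
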